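\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Optimal Kawamata--Miyaoka type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every integer $q\geq 2$ we determine the smallest constant $C$ such that
\[
 c_1(X)^2\cdot D_1\cdots D_{n-2}\leq C\,\hat c_2(X)\cdot D_1\cdots D_{n-2}
\]
for all $\frac1q$-lc projective varieties $X$ with $-K_X$ nef and all nef divisors $D_i$. For canonical weak Fano varieties we determine, in each dimension $n$, the smallest constant in $c_1(X)^n\leq C\,\hat c_2(X)\cdot c_1(X)^{n-2}$, and we show that exactly one Fano variety attains it.
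\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kawamata--Miyaoka type inequality bounds $c_1(X)^2$ by a multiple of the orbifold second Chern class $\hat c_2(X)$ when $-K_X$ is positive. After the works \cite{IJL,LL,JLL}, H.~Liu proved the following general form.

\begin{thm}[{\cite[Theorem 1.2]{Liu}}]\label{thm.known}
Let $0<\epsilon\leq1$, and let $X$ be an $n$-dimensional $\epsilon$-lc projective variety with $n\geq2$ and $-K_X$ nef. If $D_1,\dots,D_{n-2}$ are nef, then
\begin{equation}\label{eq.KM}
 c_1(X)^2\cdot D_1\cdots D_{n-2}\leq C\,\hat c_2(X)\cdot D_1\cdots D_{n-2}
\end{equation}
holds with $C=2(1+\epsilon)/\epsilon$.
\end{thm}

For small $\epsilon$, this constant is about twice the ratio in \cite[Example 3.3]{Liu}. Hisamoto and Iwai \cite{HI} have a related inequality for Fano varieties, in terms of the delta invariant instead of $\epsilon$. Our first result gives the optimal constant in Theorem \ref{thm.known} for $\epsilon=1/q$.

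\begin{thm}[Theorem \ref{thm.slopes} and Example \ref{ex.q}]\label{thm.A}
Let $q\geq2$ be an integer, and put $u_0=q$ and $u_{j+1}=u_j(u_j+1)$. For $\epsilon=1/q$, inequality \eqref{eq.KM} holds with
\[
 C=C_q:=2\Bigl(1-\sum_{j=0}^\infty\frac{q^2}{(u_j+1)^2}\Bigr)^{-1}.
\]
No smaller constant works in all dimensions, even for Fano varieties of Picard number one.
\end{thm}

For example, $C_2=4.239\ldots$ replaces $6$. In general $C_q<q+2+1/q$ replaces $2q+2$.

For canonical singularities we obtain the optimum in each dimension separately. Recall that $X$ is \emph{weak Fano} when $-K_X$ is nef and big. Let $s_1,s_2,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, so that $s_{n+1}=t_n+1$ with $t_n=s_1\cdots s_n$.

\begin{thm}[\S\ref{sub.proofB}]\label{thm.B}
Let $X$ be a canonical weak Fano variety of dimension $n\geq2$. Then
\[
 c_1(X)^n\leq 2\Bigl(1-\sum_{j=1}^n\frac1{s_j^2}-\frac1{t_n^2}\Bigr)^{-1}\hat c_2(X)\cdot c_1(X)^{n-2}.
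\]
If $X$ is Fano, equality holds if and only if $X\cong\mathbb P(1,t_n/s_n,\dots,t_n/s_1)$.
\end{thm}

Thus canonical Fano $3$-folds satisfy $c_1^3\leq\frac{1764}{545}\,\hat c_2\cdot c_1$, with equality only for $\mathbb P(1,6,14,21)$. One step of the proof improves Theorem \ref{thm.known} for every real $\epsilon$.

\begin{cor}[\S\ref{sub.two}]\label{cor.C}
For $0<\epsilon\leq1$, inequality \eqref{eq.KM} holds with
\[
 \frac1C=\frac{\epsilon}{(1+\epsilon)^2}+\frac{\epsilon^4}{(1+\epsilon)(1+\epsilon+\epsilon^2)^2}.
\]
\end{cor}

For $\epsilon=1$ this constant is attained by $\mathbb P(1,2,3)$. So the best dimension-free constant in Theorem \ref{thm.known} is determined whenever $1/\epsilon$ is an integer. We do not determine it for other $\epsilon$, nor the best constant in a fixed dimension when $q\geq2$.

\subsection{Basic idea}
As in \cite{JLL,Liu}, Langer's inequality reduces the problem to bounding the Harder--Narasimhan slopes $\beta_1\geq\beta_2\geq\cdots$ of a sheaf with the Chern classes of $\mathcal T_X$. Liu extends $\mathcal T_X$ by the class $-K_X$ and bounds $\beta_1$. We need all the slopes, and we extend by all divisor classes at once. This is Jaczewski's generalized Euler sequence, see \cite{KW}.

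The rank one pieces of the filtration then become a tower of locally nilpotent derivations of a Cox ring. We carry the $\epsilon$-lc condition down this tower using invariants of binary forms and Minkowski's theorem. The model is the toric argument of Averkov \cite{Av} and Ambro \cite{Am}, and the sequence $u_j$ and the weights in our examples come from there. Each step roughly squares $\epsilon$, as for the conic bundles in \cite{HJL,Ch}.

The descent can fail when the tower contains an Euler vector field. For Theorem \ref{thm.A} we vary the polarization and show that such a failure would force a torus torsor to have non-trivial stabilizers. For Theorem \ref{thm.B} we exclude it by the Khovanskii--Teissier inequalities.

\section{Preliminaries}

All varieties are complex, and the terminology is that of \cite{KM}. We write $x_+=\max\{x,0\}$. By \cite[Proposition 2.1]{Liu}, passing to a small $\mathbb Q$-factorialization does not change the Chern numbers above. So from now on $X$ is $\mathbb Q$-factorial, projective and $\epsilon$-lc, and $L:=-K_X$ is nef. Here $K_X$ is the divisor of a fixed rational $n$-form $\eta$.

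\subsection{The generalized Euler sequence}
Let $\Lambda$ be a finitely generated group of Weil divisors which contains $L$ and represents every numerical class of Weil divisors. The relative spectrum $Z$ of $\bigoplus_{P\in\Lambda}\mathcal O(P)\chi^P$ over $X_{\rm reg}$ is a torsor under the torus $\Hom(\Lambda,\C^*)$. Its ring of functions is
\[
 R=\bigoplus_{P\in\Lambda}R_P,\qquad R_P=H^0(X,P)\chi^P,
\]
with fraction field $\C(Z)$. We say that elements of $\C(X)\chi^P$ have \emph{class} $P$. The invariant vector fields on $Z$ define a reflexive sheaf $\E$ with a Lie bracket, and an exact sequence
\[
 0\to\Lambda^\vee\otimes\mathcal O_X\to\E\to\mathcal T_X\to0 .
\]
An element $\xi\in\Lambda^\vee=\Hom(\Lambda,\mathbb Z)$ is an \emph{Euler field}: it multiplies elements of class $P$ by $\xi(P)$. The sheaf $\E$ is the fibre product over $\mathcal T_X$ of the locally split extensions $\E_P$ of \cite[\S2.4]{Liu}, for $P$ in a basis of $\Lambda$. Hence $c_1(\E)=L$ and $\hat c_2(\E)=\hat c_2(X)$, as in \cite[Proposition 2.6]{Liu}.

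\subsection{Slopes and Langer's inequality}
A \emph{movable class} is a rational curve class which is non-negative on effective divisors. Harder--Narasimhan (HN) filtrations exist for such classes, and reflexive tensor products of semistable sheaves are semistable \cite{GKP}. For a movable class $\gamma$, let $\beta(\gamma)$ be the non-increasing sequence of HN slopes of $\E$, repeated according to rank and continued by zeros. Its sum is $L\cdot\gamma$. Its entries are non-negative, because torsion-free quotients of $\mathcal T_X$ have non-negative $\gamma$-degree \cite[Theorem 1.4]{Ou}. We write $\|\cdot\|$ for the Euclidean norm.

A numerically trivial divisor has trivial class in $H^1(X_{\rm reg},\Omega^1)$, as one sees on a resolution. So enlarging $\Lambda$ only adds a trivial summand to $\E$. This changes neither $\beta(\gamma)$ nor the part of the filtration with positive slopes, and we enlarge $\Lambda$ freely.

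Put $\Theta=D_1\cdots D_{n-2}$. By continuity we may take the $D_i$ rational. If $L^2\Theta=0$, then \eqref{eq.KM} holds for every $C>0$, since $\hat c_2(X)\Theta\geq0$ by \cite[Proposition 2.3]{Liu}. So we assume $L^2\Theta>0$ and put $\alpha_\Theta=L\Theta/(L^2\Theta)$.

\begin{lem}\label{lem.langer}
We have $2\hat c_2(X)\Theta\geq(1-\|\beta(\alpha_\Theta)\|^2)L^2\Theta$. If equality holds, then the first Chern class $G$ of each HN graded piece satisfies $(G-(G\cdot\alpha_\Theta)L)^2\Theta=0$.
\end{lem}

\begin{proof}
By \cite[Lemma 3.1]{JLL}, $2\hat c_2(\E)\Theta\geq(L^2-\sum G_i^2/r_i)\Theta$, where $G_i$ and $r_i$ are the first Chern classes and ranks of the graded pieces. Now apply the Hodge index theorem.
\end{proof}

\begin{lem}\label{lem.convex}
Let $\gamma,\gamma'$ be movable with $\beta:=\beta(\gamma+\gamma')\neq0$. Then $\|\beta\|\leq\|\beta(\gamma)\|+\|\beta(\gamma')\|$. If equality holds, then $\beta(\gamma)$ is proportional to $\beta$, and each HN term $\mathcal F$ for $\gamma+\gamma'$ satisfies $c_1(\mathcal F)\cdot\gamma=\sum_{i\leq\rank\mathcal F}\beta_i(\gamma)$.
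\end{lem}

\begin{proof}
Summing over the HN terms $\mathcal F$, with $r=\rank\mathcal F$, we get
\[
 \|\beta\|^2=\sum_{\mathcal F}(\beta_r-\beta_{r+1})\,c_1(\mathcal F)\cdot(\gamma+\gamma')\leq\langle\beta,\beta(\gamma)\rangle+\langle\beta,\beta(\gamma')\rangle,
\]
because $c_1(\mathcal F)\cdot\gamma\leq\sum_{i\leq r}\beta_i(\gamma)$, and likewise for $\gamma'$. Now use Cauchy--Schwarz.
\end{proof}

\subsection{A numerical recursion}
For $0<\delta\leq1$ define $e_0(\delta)=0$ and
\[
 e_r(\delta)=\frac{\delta+\delta^2e_{r-1}\bigl(\delta^2/(1+\delta)\bigr)}{(1+\delta)^2}.
\]
This increases with $r$, and the limit $e_\infty$ satisfies the same recursion. Put $\epsilon_0=\epsilon$, $\epsilon_j=\epsilon_{j-1}^2/(1+\epsilon_{j-1})$, $\gamma_j=\epsilon_j/\epsilon$ and $\beta_j^*=\gamma_{j-1}-\gamma_j$. Then
\begin{equation}\label{eq.er}
 1-2e_r(\epsilon)=(\beta_1^*)^2+\dots+(\beta_r^*)^2+\gamma_r^2 .
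\end{equation}
For $\epsilon=1/q$ we have $\epsilon_j=1/u_j$ and $\beta_j^*=q/(u_{j-1}+1)$. The constants in Theorem \ref{thm.A}, Theorem \ref{thm.B} and Corollary \ref{cor.C} are $1/e_\infty(1/q)$, $1/e_n(1)$ and $1/e_2(\epsilon)$.

\begin{lem}\label{lem.e}
For $0\leq r\leq\infty$, the function $e_r(\delta)/\delta$ is non-increasing and at most $1$. If $\delta\leq\frac12$, then $e_r(\delta)<\frac14$.
\end{lem}

\begin{proof}
The function $g_r=e_r/\delta$ equals $(1+\delta)^{-2}+\delta^3(1+\delta)^{-3}g_{r-1}(\delta^2/(1+\delta))$. By induction $g_r(0)=1$ and $g_r'\leq-2(1+\delta)^{-3}+3\delta^2(1+\delta)^{-4}<0$ for finite $r\geq1$. For $\delta\leq\frac12$ this gives $e_r(\delta)\leq\frac29+\frac1{54}<\frac14$. The case $r=\infty$ follows by taking limits.
\end{proof}

Let $\beta_1\geq\beta_2\geq\dots\geq0$ and $m_0\geq\sum\beta_i$, and put $\delta_0=\epsilon$. Define
\begin{equation}\label{eq.rec}
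 b_j=\frac{\beta_j}{m_{j-1}},\quad \delta_j=\delta_{j-1}^2b_j,\quad m_j=m_{j-1}-\beta_j+\bigl(\sqrt{m_{j-1}}-\sqrt{2\beta_j}\bigr)_+^2
\end{equation}
as long as $m_{j-1}>0$. Then $m_j\geq\sum_{i>j}\beta_i$ and $\delta_j\leq1$. Note that $b_j>\frac12$ implies $\beta_j>\beta_{j+1}$. Our main task will be to prove
\[
 (I_j)\qquad b_j\leq b_j^*:=\frac1{1+\delta_{j-1}} .
\]

\begin{lem}\label{lem.Phi}
Fix $r\leq\infty$. For $j\leq r$ put $\Phi_j=\sum_{i\leq j}\beta_i^2+m_j^2(1-2e_{r-j}(\delta_j))$.
\begin{enumerate}
\item If $\frac12\leq b_j\leq b_j^*$, then $\delta_j\leq\frac12$ and
\[
 \Phi_j\leq\Phi_{j-1}-2m_{j-1}^2(b_j^*-b_j)(b_j+b_j^*-1).
\]
\item If $b_{j+1}\leq\frac12$ and $\delta_j\leq\frac12$, then $\|\beta\|^2<\Phi_j$.
\item If $r$ is finite, then $\|\beta\|^2\leq\Phi_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\vartheta=e_{r-j}(\delta_{j-1}^2b_j^*)/b_j^*$ and $F(b)=b(1-b)+\vartheta b(1-b)^2$. Then $F(b_j^*)=e_{r-j+1}(\delta_{j-1})$. We have $m_j=m_{j-1}(1-b_j)$, and $e_{r-j}(\delta_j)\geq\vartheta b_j$ by Lemma \ref{lem.e}. Hence $\Phi_j-\Phi_{j-1}\leq-2m_{j-1}^2(F(b_j)-F(b_j^*))$. Finally, $b(1-b)^2$ decreases on $[\frac12,1]$.

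(2) We have $\sum_{i>j}\beta_i^2\leq\beta_{j+1}m_j\leq m_j^2/2$, and $e_{r-j}(\delta_j)<\frac14$.

(3) This follows from $\sum_{i>r}\beta_i\leq m_r$.
\end{proof}

\section{Towers of derivations}

A \emph{pole order} on a field $\K\supset\C$ is the negative $\nu$ of a $\mathbb Z$-valued valuation trivial on $\C$. For $a\in\K$ and $\rho\in\mathbb R$ put
\[
 \nu_{a,\rho}\Bigl(\sum g_p(z-a)^p\Bigr)=\max_p\,(\nu(g_p)+p\rho).
\]
For $\rho\in\mathbb Z$ this defines a pole order on $\K(z)$.

\subsection{Binary forms}
Let $f_1,\dots,f_s\in\K[z]$ be non-zero of degrees $N_i$. A \emph{seminvariant} is a complex polynomial in the coefficients of such a tuple which is invariant under translation of $z$. By the theorem of Gordan and Weitzenb\"ock, the seminvariants form a finitely generated algebra. Fix generators which are homogeneous under rescaling $z$ and under rescaling each $f_i$. Given rational numbers $\lambda_i$ and $\tau$, assign the weight $\lambda_i-p\tau$ to the coefficient of $z^p$ in $f_i$.

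\begin{lem}\label{lem.disc}
Let $\nu\neq0$ be a pole order on $\K$. Suppose that $\nu(I(f_1,\dots,f_s))$ is at most the weight of $I$ for each generator $I$. Then there are $a\in\K$ and $r\geq0$ such that
\begin{equation}\label{eq.disc}
 \nu_{a,\tau+r}(f_i)\leq\lambda_i+N_ir/2\qquad\text{for all }i.
\end{equation}
\end{lem}

\begin{proof}
We first find $a$ in a finite extension $\K'$ of the completion $\hat\K$. We enlarge $\K'$ as needed, and write $O$ for its valuation ring. After rescaling $z$ and the $f_i$, we may assume for this part that $\lambda_i=\tau=0$.

The group $G=\mathrm{SL}_2$ acts on $V=\bigoplus\C[z]_{\leq N_i}\oplus\C[z]_{\leq1}$. Put $x=(f_1,\dots,f_s,1)$. Translations fix the polynomial $1$, so the value at $x$ of a $G$-invariant is the value of a seminvariant, and lies in $O$. Let $Y$ be the closure of the orbit of $x$ in $V_O$. The Reynolds operator gives $O[Y]^G=O$, so a uniformizer is not invertible on $Y$. Thus the integral scheme $Y$ meets the special fibre. After enlarging $\K'$, it has an $O$-point of the form $gx$ with $g\in G(\K')$. By the Iwasawa decomposition we may assume that $g$ acts on $\C[z]_{\leq N}$ by $f\mapsto c^{-N}f(a+c^2z)$. Integrality of $gx$ then says that $r:=2\nu(c)\geq0$ and that \eqref{eq.disc} holds.

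Now undo the rescaling and put $\rho=\tau+r$. Every conjugate $a'$ of $a$ over $\hat\K$ satisfies \eqref{eq.disc}. Suppose $\rho':=\nu(a-a')>\rho$. For any $\zeta$ we have
\[
 2\max\{\rho',\nu(a-\zeta)\}-\rho'\leq\max\{\rho,\nu(a-\zeta)\}+\max\{\rho,\nu(a'-\zeta)\}-\rho .
\]
Summing over the roots $\zeta$ of $f_i$ shows that \eqref{eq.disc} also holds with $\tau+r=\rho'$. So we may assume $\nu(a-a')\leq\rho$ for all $a'$. Then $\nu_{a,\rho}$ is unchanged if we replace $a$ by the mean of its conjugates, which lies in $\hat\K$, and then by a nearby element of $\K$.
\end{proof}

\subsection{Descent along a tower}
A \emph{tower} is a sequence $A_0\supset\dots\supset A_k$ of $\mathbb Q_{\geq0}$-graded $\C$-domains with $A_j=\ker\partial_j$, where $\partial_j\neq0$ is a homogeneous derivation of $A_{j-1}$ of degree $-\beta_j<0$. Each $\partial_j$ is locally nilpotent. Let $\K_j$ be the fraction field of $A_j$. By the local slice construction \cite{Fr}, there are $z_j$ with
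\[
 \partial_jz_j=1,\qquad\K_{j-1}=\K_j(z_j),\qquad A_{j-1}\subset\K_j[z_j].
\]
For homogeneous $f\in A_{j-1}$ let $N=N(f)$ be its degree in $z_j$. Its leading coefficient $\partial_j^Nf/N!$ lies in $A_j$ and has degree $\deg f-N\beta_j$. In particular $N(f)\beta_j\leq\deg f$.

For $j<k$, a \emph{chain} on $\K_j$ is a pole order $\nu$ built from the trivial one on $\K_k$ by the steps $\nu\mapsto\nu_{a_i,\rho_i}$ for $i=k,\dots,j+1$. Here $a_i\in\K_i$, the $\rho_i$ are non-negative integers, and $\rho_k\geq1$. Put $\rho(\nu)=\sum\rho_i$. Looking at leading coefficients, we see that $\nu\geq0$ on $A_j\setminus\{0\}$.

Fix $\theta,\mu_0\geq0$, define $m_j$ and $\delta_j$ by \eqref{eq.rec}, and consider the following property.
\begin{itemize}
\item[$(H_j)$] There is a finite set $\Sigma\subset A_j$ of non-zero homogeneous elements such that
\[
 m_j\mu+\theta\rho_k\geq\rho(\nu)+\delta_j
\]
whenever a chain $\nu$ on $\K_j$ and a number $\mu\geq\mu_0$ satisfy $\nu(f)\leq\mu\deg f$ for all $f\in\Sigma$.
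\end{itemize}
It suffices to test rational $\mu$, and we may always enlarge $\Sigma$.

\begin{prop}\label{prop.descent}
If $(H_0)$ holds, then some homogeneous $f\in A_{k-1}$ with $N(f)>0$ satisfies
\[
 m_{k-1}\max\{\mu_0,N(f)/\deg f\}+\theta\geq1+\delta_{k-1}.
\]
\end{prop}

\begin{proof}
The assertion follows by applying $(H_{k-1})$ to the chain $\deg_{z_k}$. So it suffices to show that $(H_{j-1})$ implies $(H_j)$ for $j<k$. Write $m,\delta,\beta$ for $m_{j-1},\delta_{j-1},\beta_j$. Let $\Sigma=\{f_i\}$ be given by $(H_{j-1})$. We may assume that some $N_i=N(f_i)$ is positive. Put $\ell=\max_{N_i>0}N_i/\deg f_i\leq1/\beta$.

Regard the $f_i$ as polynomials in $z_j$. The value of a seminvariant does not change when the coefficients are replaced by the Taylor coefficients $\partial_j^pf_i/p!$. So the values of our generators are homogeneous elements of $A_j$. Let $\Sigma'$ consist of the non-zero ones.

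Let $\nu$ be a chain on $\K_j$ and $\mu\geq\mu_0$ a rational number with $\nu\leq\mu\deg$ on $\Sigma'$. Apply Lemma \ref{lem.disc} with $\lambda_i=\mu\deg f_i$ and $\tau=\mu\beta$ to get $a$ and $r$. Put $\rho_0=\mu\beta+r$ and $\mu_1=\mu+\ell r/2$. Then $\nu_{a,\rho_0}(f_i)\leq\mu_1\deg f_i$. Since $\nu$ is non-negative on leading coefficients, we also have $N_i\rho_0\leq\mu\deg f_i+N_ir/2$. Therefore $r\leq2\mu(1/\ell-\beta)$. Put
\[
 \psi:=m\mu_1-\rho_0+\theta\rho_k-\rho(\nu)=(m-\beta)\mu+(m\ell/2-1)r+\theta\rho_k-\rho(\nu).
\]
If $m\ell>2$, then $m>2\beta$, and the AM--GM inequality gives $(m\ell-2)(1/\ell-\beta)\leq(\sqrt m-\sqrt{2\beta})^2$. So in all cases $\psi\leq m_j\mu+\theta\rho_k-\rho(\nu)$. It remains to prove $\psi\geq\delta^2\beta/m$.

Let $s\geq1$ and $\rho\geq0$ be integers, and put $y=\rho-s\rho_0$. The chain $(s\nu)_{a,\rho}$ is at most $(s\mu_1+y_+/\beta)\deg$ on $\Sigma$. So $(H_{j-1})$ gives
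\begin{equation}\label{eq.lattice}
 s\psi-y+my_+/\beta\geq\delta .
\end{equation}
Suppose $\psi_+<\psi'<\delta^2\beta/m$. The linear forms $s\psi'-y$ and $s\psi'-y+my/\beta$ in $(s,\rho)$ have determinant $m\psi'/\beta<\delta^2$. By Minkowski's theorem, both have absolute value less than $\delta$ at some $(s,\rho)\in\mathbb Z^2\setminus\{0\}$. As $\delta\leq1$, we have $s\neq0$, and we may take $s\geq1$. Then $\rho\geq y>-1$, so $\rho\geq0$. This contradicts \eqref{eq.lattice}.
\end{proof}

\subsection{The tower of the Harder--Narasimhan filtration}\label{sub.tower}
Fix a movable class $\alpha$ with $L\cdot\alpha=1$. Put $\beta=\beta(\alpha)$ and $\deg P=P\cdot\alpha$, which grades $R$ by $\mathbb Q_{\geq0}$. Assume
\begin{equation}\label{eq.strict}
 \beta_1>\dots>\beta_k>\beta_{k+1}.
\end{equation}
Then the HN filtration begins with terms $\E_1\subset\dots\subset\E_k$ of ranks $1,\dots,k$. Choose $G_j\in\Lambda$ with $(\E_j/\E_{j-1})^{**}\cong\mathcal O_X(G_j)$. Let $R_j\subset R$ be the subring killed by $\E_j$, and $\K_j$ its fraction field.

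\begin{lem}\label{lem.tower}
The rings $R=R_0\supset\dots\supset R_k$ form a tower, in which $\partial_j$ has class $-G_j$ and $z_j$ has class $G_j$. Let $\omega=\chi^L\eta\wedge d\log\chi$, where $d\log\chi$ is the invariant volume form of the torus. Then
\[
 \omega=dz_1\wedge\dots\wedge dz_k\wedge\omega_k
\]
for a top degree form $\omega_k$ of $\K_k$.
\end{lem}

\begin{proof}
We work away from a subset of codimension two, so that the $\E_j$ are subbundles. The map $\bigwedge^2\E_j\to\E/\E_j$ given by the bracket vanishes by comparison of slopes, so $\E_j$ is involutive. Locally, lift $1\in\mathcal O_X$ to a section $\partial_j$ of $\E_j(-G_j)$. This is a regular vector field on $Z$ of class $-G_j$, well defined modulo $\E_{j-1}$.

Bracketing with $\partial_j$ defines a global $\mathcal O_X$-linear map $\E_{j-1}\to(\E_j/\E_{j-1})(-G_j)=\mathcal O_X$. It vanishes, as $\E_{j-1}$ has positive slopes. Hence $\partial_j$ is a well defined derivation of $R_{j-1}$, with kernel $R_j$. By induction $\C(Z)$ has transcendence degree $j-1$ over $\K_{j-1}$, so $\E_{j-1}$ spans all derivations killing $\K_{j-1}$. Thus $\partial_j\neq0$ on $R_{j-1}$.

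The form $\omega$ has no zeros or poles on $Z$. So the same holds for the globally defined contractions $\omega_j=\iota_{\partial_j}\omega_{j-1}$, where $\omega_0=\omega$. Assume that $\omega_{j-1}$ is a top form of $\K_{j-1}$, and write it as $g\,dz_j\wedge\omega'$ with $\omega'$ a top form of $\K_j$. Then $\omega_j=g\omega'$ and $d\omega_j=(\partial_jg/g)\,\omega_{j-1}$. So $\partial_jg/g$ is a regular function of class $-G_j$. Its degree is negative, so it vanishes, and $g\in\K_j$.
\end{proof}

An Euler field $\xi$ lies in $\E_k$ if and only if it kills $\K_k$. Such a field is determined by the numbers $\xi(G_j)$. Since $\omega_k$ has class $L-\sum G_j$, it satisfies
\begin{equation}\label{eq.euler}
 \xi(L)=\xi(G_1)+\dots+\xi(G_k).
\end{equation}

The next lemma turns the $\epsilon$-lc condition into an inequality for chains. We allow a finite, possibly empty, set $\mathbf w$ of indeterminates to be adjoined to all the $\K_j$.

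\begin{lem}\label{lem.discrepancy}
Let $\nu$ be a chain on $\K_0(\mathbf w)$, let $v$ be the restriction of $-\nu$ to $\C(X)(\mathbf w)$, and put $\phi(P)=\nu(\chi^P)+v(P)$.
\begin{enumerate}
\item We have $\nu\leq\phi(P)$ on $R_P$. If $P$ is Cartier and basepoint-free, then equality holds for some member of any basis.
\item If $v\neq0$, then $\phi(L)\geq\rho(\nu)+\epsilon$.
\item If $v=0$, then $\phi(L)\geq\rho(\nu)$, and $\phi$ is an Euler field lying in $\E_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $v$ is trivial on $\C(\mathbf w)$, it has a centre on $X\times\operatorname{Spec}\C[\mathbf w]$, and (1) is clear.

For a divisorial valuation $v'=c\ord_E$ and a top form $\Omega$, put $\ld_{v'}(\Omega)=c(1+\ord_E\Omega)$. This is non-negative if $\Omega$ is a wedge product of logarithmic differentials. The valuation $-\nu$ is monomial over $\K_k(\mathbf w)$ in the variables $z_j-a_j$, with weights $-\rho_j$. Hence it is divisorial, and Lemma \ref{lem.tower} gives $\ld_{-\nu}(\omega\wedge d\mathbf w)=-\rho(\nu)$.

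If $v\neq0$, then $v=c\ord_E$ for a divisor $E$ and an integer $c\geq1$. Write $\eta\wedge d\mathbf w=h\bigwedge d\log x_i$ in $\C(X)(\mathbf w)$. If $v\neq0$, we take for the $x_i$ a uniformizer of $E$ and lifts of a transcendence basis of its function field. Then $v(h)+v(L)$ is $c$ times the log discrepancy of $E$, so it is at least $\epsilon$. In either case $-\rho(\nu)\geq v(h)-\nu(\chi^L)$, which proves both inequalities.

If $v=0$, then $\nu(f)=\phi(P)$ for all $f\neq0$ of class $P$. As $\nu$ is trivial on $R_k$, the Euler field $\phi$ kills $R_k$.
\end{proof}

\section{The optimal constant for $\frac1q$-lc varieties}

We keep the notation of \S\ref{sub.tower}. An \emph{obstruction} for $\E_k$ is an Euler field $\xi$ in $\E_k$ with $\xi(L)\geq1$ and
\[
 0\leq\xi(P)\leq2\xi(L)\deg P\qquad\text{whenever }R_P\neq0 .
\]
Being non-negative on big divisors, $\xi$ vanishes on numerically trivial ones. So $\xi$ and $2\xi(L)\alpha-\xi$ are movable classes. Let $\ell_k\leq1/\beta_k$ be the supremum of $N(f)/\deg f$ over homogeneous $f\in R_{k-1}$ with $N(f)>0$.

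\begin{prop}\label{prop.obstruction}
Assume \eqref{eq.strict}. Let $m_0>1$ and $\theta\geq0$. Suppose that $\theta\xi(G_k)\geq\epsilon$ for every obstruction $\xi$ for $\E_k$ with $\xi(L)\leq2m_0/(m_0-1)$. Then
\[
 m_{k-1}\ell_k+\theta\geq1+\delta_{k-1}.
\]
In particular, $(I_k)$ holds if there is no such obstruction.
\end{prop}

\begin{proof}
We verify $(H_0)$ with $\mu_0=0$. Choose an effective ample Cartier divisor $H\in\Lambda$ and an integer $a>0$ such that $aL+H$ is Cartier and basepoint-free and $\deg H\leq a(m_0-1)/2$. Let $\Sigma$ be a basis of $R_{aL+H}$. Suppose $\nu\leq\mu\deg$ on $\Sigma$. Lemma \ref{lem.discrepancy}(1) gives $\phi(H)\geq0$, and then $\phi(L)\leq\frac{m_0+1}2\mu$.

Assume that $(\nu,\mu)$ violates the inequality in $(H_0)$. By Lemma \ref{lem.discrepancy}, $v=0$ and $\xi=\phi$ is an Euler field in $\E_k$, with
\[
 m_0\mu+\theta\rho_k<\rho(\nu)+\epsilon\leq\xi(L)+\epsilon\leq\tfrac{m_0+1}2\mu+\epsilon .
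\]
Hence $\theta\rho_k<\epsilon$, $\mu<2\xi(L)$ and $\xi(L)\leq2m_0/(m_0-1)$. Moreover $\xi(G_j)=\nu(z_j)\geq\rho_j\geq0$, and $\xi(G_k)=\rho_k$. By \eqref{eq.euler}, only finitely many $\xi$ arise in this way, and by assumption none of them is an obstruction.

Each such $\xi$ is non-negative on effective divisors, because chains are non-negative on $R$. So there is $0\neq f\in R_P$ with $\xi(P)>2\xi(L)\deg P$. Then $\nu(f)=\xi(P)>\mu\deg f$. After we add these finitely many $f$ to $\Sigma$, no violation remains.
\end{proof}

By Lemma \ref{lem.langer}, the inequality in Theorem \ref{thm.A} follows from the next theorem.

\begin{thm}\label{thm.slopes}
Let $\epsilon=1/q$ with $q\geq2$ an integer. Then $\|\beta(\alpha)\|^2\leq Q:=1-2e_\infty(\epsilon)$ for every movable class $\alpha$ with $L\cdot\alpha=1$.
\end{thm}

\begin{proof}
Let $M\leq1$ be the supremum of $\|\beta(\alpha)\|$, and suppose $M^2>Q$. We use Lemma \ref{lem.Phi} with $r=\infty$.

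\smallskip\noindent\emph{Step 1: the supremum is attained.}
Fix $m_0>1$ with $m_0^2Q<M^2$, and let $\|\beta(\alpha)\|^2>m_0^2Q$. We claim that for some $k$ with $b_1,\dots,b_k>\frac12$, the sheaf $\E_k$ has an obstruction $\xi$ with $\xi(L)\leq2m_0/(m_0-1)$. Otherwise Proposition \ref{prop.obstruction} gives $(I_j)$ up to the first index at which $b_j\leq\frac12$. Then Lemma \ref{lem.Phi} gives $\|\beta\|^2<\Phi_0=m_0^2Q$, a contradiction.

Lemma \ref{lem.convex}, applied to $\xi$ and $2\xi(L)\alpha-\xi$, gives
\[
 \|\beta(\xi)\|/\xi(L)\geq2\|\beta(\alpha)\|-M .
\]
The left side takes only finitely many values as $\alpha$ varies. Indeed, $\xi$ is integral on Weil divisors, $\xi(L)$ is bounded, and $\beta(\xi)$ can be computed with one fixed $\Lambda$. So $M$ is one of these values.

\smallskip\noindent\emph{Step 2: inequalities at a maximum.}
From now on let $\|\beta(\alpha)\|=M$, and take $k$ and $\xi$ from Step 1. Let $\xi'$ be any obstruction for some $\E_j$ with $j\leq k$. Equality holds in Lemma \ref{lem.convex} for $\xi'$ and $2\xi'(L)\alpha-\xi'$. Hence $\xi'(G_i)=\beta_i\xi'(L)$ for $i\leq j$. By \eqref{eq.euler} we get $\beta_1+\dots+\beta_j=1$, so $j=k$.

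Put $d=k-1$. Then $d\geq1$, since $\E_1$ has positive degree and so contains no non-zero Euler field. Write $\beta_j=x_j/y_0$, where $x_1,\dots,x_k$ are positive integers with greatest common divisor $1$ and $y_j=x_{j+1}+\dots+x_k$. We have $x_j>y_j$. Every obstruction for $\E_k$ satisfies $\xi'(G_k)\geq x_k$.

Apply Proposition \ref{prop.obstruction} with $\theta=0$ to $\E_1,\dots,\E_d$, and with $\theta=\epsilon/x_k$ to $\E_k$. Then let $m_0$ tend to $1$. From now on $m_0=1$, so that $m_j=y_j/y_0$ and $m_d=\beta_k$. We obtain
\begin{equation}\label{eq.max}
 1+\delta_{j-1}\leq m_{j-1}\ell_j\leq1/b_j\quad(j\leq d),\qquad\delta_d\leq\epsilon/x_k .
\end{equation}
The image of $\xi$ in $H^0(X,G_k)$ is an element $h\in R$ with $\xi=h\partial_k$ on $\K_d$. Evaluating at $z_k$ gives $h=\xi(G_k)z_k$. So $z_k\in R$.

\smallskip\noindent\emph{Step 3: equality holds in $(I_1),\dots,(I_d)$.}
First let $d=1$. Write $f\in R_P$ as $\sum g_pz_1^p$. Each $g_p\in\K_2(z_2)$ is an eigenvector of $\xi$, hence a monomial in $z_2$. Its exponent is non-negative for the leading coefficient and grows as $p$ decreases. Thus $R\subset\K_2[z_1,z_2]$.

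Choose positive integers with $\rho_1x_2-\rho_2x_1=1$, and let $\nu$ be the corresponding chain with $a_1=a_2=0$. Then $\nu\leq\rho_1\xi(P)/\xi(G_1)$ on $R_P$. Approximating $L$ by ample classes gives $\phi(L)\leq\rho_1y_0/x_1=\rho(\nu)+1/x_1$. Also $v\neq0$, for otherwise $\E_2$ would contain two independent Euler fields and have degree $0$. So Lemma \ref{lem.discrepancy} gives $x_1\leq q$. If $(I_1)$ were strict, then $x_1/x_2\leq q-1$, so $\frac12<\beta_1\leq1-\epsilon$. For $\epsilon\leq\frac12$ this gives
\[
 \beta_1\beta_2\geq\epsilon(1-\epsilon)\geq\frac{\epsilon+\epsilon^4}{(1+\epsilon)^2}\geq e_\infty(\epsilon),
\]
contrary to $\|\beta\|^2>Q$.

Now let $d\geq2$, and suppose that $j\leq d$ is the first index with $(I_j)$ strict. Put $u=u_{j-1}=1/\delta_{j-1}$, $y=y_{j-1}$, $b=b_j=x_j/y$ and $b^*=u/(u+1)$. By \eqref{eq.max} and Lemmas \ref{lem.e} and \ref{lem.Phi},
\[
 \|\beta\|^2=\Phi_d+2m_d^2e_\infty(\delta_d)\leq Q-\frac{2y^2}{y_0^2}(b^*-b)(b+b^*-1)+\frac{2\epsilon y_d}{y_0^2}.
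\]
We have $\epsilon y_d\leq\kappa(1-b)y$ with $\kappa=2^{j-d}\epsilon$. So we reach a contradiction once we show
\begin{equation}\label{eq.gap}
 y(b^*-b)(b+b^*-1)\geq\kappa(1-b).
\end{equation}
The difference of the two sides is concave in $b$, and $\frac12\leq b\leq b^*-\frac1{(u+1)y}$. At the two endpoints \eqref{eq.gap} reads
\[
 y\bigl(b^*-\tfrac12\bigr)^2\geq\frac\kappa2,\qquad\frac{u-1-1/y}{u+1}\geq\kappa\Bigl(1+\frac1y\Bigr).
\]
If $j=1$, then $u\geq2$, $y\geq7$ and $\kappa\leq\frac14$. If $j\geq2$, then $u\geq6$, $y\geq3$ and $\kappa\leq\frac12$. Both inequalities hold in each case.

\smallskip\noindent\emph{Step 4: a non-trivial stabilizer.}
By Step 3, for $j\leq d$ we have $\ell_j=1/\beta_j$ and
\[
 \xi(G_j)/\xi(G_k)=\beta_j^*/\gamma_d=u_d/(u_{j-1}+1)\in q\mathbb Z,
\]
since $u_d=q\prod_{i<d}(u_i+1)$. Let $\Gamma$ be the image of the $q\xi(G_k)$-th roots of unity under the one-parameter subgroup $\xi$. Then $\Gamma$ fixes $\K_k$ and $z_1,\dots,z_d$. It does not fix $z_k$, because $q\geq2$.

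As $\deg z_k>0$, the divisor of $z_k$ on $X$ has a component $E$ with $\deg E>0$. Let $v$ now denote the order along the preimage $\tilde E\subset Z$. Then $v(f)\leq\deg f/\deg E$ for $0\neq f\in R_P$. The field $\partial_k$ is regular and $\partial_kz_k=1$. It follows that $v(z_k)=1$ and that $v$ is trivial on $\K_k$.

We claim that for $j\leq d$ there is $a_j\in\K_j$ with $v(z_j-a_j)\geq0$. Since $\ell_j=1/\beta_j$, there is $f\in R_{j-1}$ with $N=N(f)>0$ whose leading coefficient $f_N$ satisfies $v(f_N)<N/2$. Extend $v$ to an algebraic closure, and let $\zeta_1,\dots,\zeta_N$ be the roots of $f\in\K_j[z_j]$. All Taylor coefficients $\partial_j^pf/p!$ lie in $R$, so Gauss's lemma gives
\[
 v(f_N)+\sum_i\min\{0,v(z_j-\zeta_i)\}\geq0 .
\]
Hence more than half of the roots satisfy $v(z_j-\zeta_i)>-1$. These roots form one class of the equivalence relation $v(\zeta-\zeta')>-1$. Being a majority, this class is stable under the decomposition group of $v$ over $\K_j$. So its mean lies in the henselization of $\K_j$. A nearby $a_j\in\K_j$ satisfies $v(z_j-a_j)>-1$, which proves the claim since $v$ is integral on $\C(Z)$.

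After averaging $a_j$ over $\Gamma$, we may assume that $\Gamma$ fixes $z_j':=z_j-a_j$. The fields $\partial_1,\dots,\partial_d$ kill $z_k$, so they act on $\C(\tilde E)$. They kill $\K_k$, and the matrix $(\partial_iz_j')$ is unitriangular. So the residues of $z_1',\dots,z_d'$ are algebraically independent over $\K_k$. Thus the valuation ring of $v$ is the localization of $\K_k[z_1',\dots,z_d',z_k]$ at $(z_k)$, and $\C(\tilde E)=\K_k(z_1',\dots,z_d')$. Therefore $\Gamma$ acts trivially on $\tilde E$. This is impossible, because the torus acts freely on $Z$.
\end{proof}

\begin{ex}\label{ex.q}
For a well-formed weighted projective space $\mathbb P(a_0,\dots,a_n)$, the Euler sequence gives
\begin{equation}\label{eq.wps}
 2\hat c_2\cdot c_1^{n-2}\big/c_1^n=1-\sum a_i^2\Big/\Bigl(\sum a_i\Bigr)^2 .
\end{equation}
Consider
\[
 X_r=\mathbb P\Bigl(1,1,\frac{2u_r}{u_{r-1}+1},\dots,\frac{2u_r}{u_0+1}\Bigr).
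\]
The weights divide $2u_r$ and their sum is $2u_r/q$. So $qK_{X_r}$ is Cartier, and the klt variety $X_r$ is $\frac1q$-lc. By \eqref{eq.er} and \eqref{eq.wps}, $\hat c_2\cdot c_1^{n-2}/c_1^n=e_r(1/q)+\gamma_r^2/4$. This tends to $1/C_q$, which completes the proof of Theorem \ref{thm.A}.
\end{ex}

\section{Canonical weak Fano varieties}

\subsection{The first two slopes}\label{sub.two}
When $\epsilon=1$, the first HN term may have rank two, so we need a separate estimate to start the tower. In this subsection $\epsilon$ is arbitrary and $\alpha=\alpha_\Theta$. The use of Druel's theorem below follows \cite[proof of Theorem 3.1]{Liu}.

\begin{prop}\label{prop.two}
We have $\beta_1\leq1-\gamma_1=1/(1+\epsilon)$ and $\beta_1+\beta_2\leq1-\gamma_2$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a leaf.}
Let $\mathcal L\subset\mathcal T_X$ be a foliation whose slopes are all positive, and let $D$ be an effective Weil divisor. By \cite[Theorem 1.1]{CP}, applied on a resolution, $\mathcal L$ is algebraically integrable with rationally connected leaves. Let $X^\circ$ be the open subset of $X_{\rm reg}\setminus D$ where $\mathcal L$ is a subbundle. Take a resolution $g\colon U\to X$ on which $\mathcal L$ is induced by a fibration, and such that $\Delta=\operatorname{Exc}(g)\cup g^{-1}(X\setminus X^\circ)$ is a reduced snc divisor. Write $K_U+B=-g^*L$. Then $B$ is supported on $\Delta$ and $B\leq(1-\epsilon)\Delta$. Let $F$ be a general fibre. We claim that for $s\geq0$,
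\begin{equation}\label{eq.leaf}
 K_F+\Delta_F+sL_F\text{ pseudoeffective}\ \Longrightarrow\ \deg\mathcal L-\deg D\leq s .
\end{equation}
Let $H$ be a general effective ample $\mathbb Q$-divisor whose class exceeds $sg^*L$ by a small ample class. Then $(F,\Delta_F+H_F)$ is lc, with big log canonical divisor. By \cite[Proposition 4.1]{Dr}, in the form \cite[Proposition 3.1]{Ou}, $K_{g^{-1}\mathcal L}+\Delta+H$ is pseudoeffective. Push forward, use $g_*\Delta\leq D$, and pass to the limit to get \eqref{eq.leaf}.

\smallskip\noindent\emph{Step 2: a rank one subsheaf $\mathcal L\subset\mathcal T_X$ has degree at most $1/(1+\epsilon)$.}
We may assume that $\mathcal L$ is saturated of positive degree. Take $D=0$. Then $F\cong\mathbb P^1$ and $\deg L_F=2-\deg B_F$. If $\Delta_F\neq0$, then \eqref{eq.leaf} applies with $s=1/(1+\epsilon)$.

If $\Delta_F=0$, then $\deg L_F=2$. Let $W$ be a resolution of the closure in $X\times X$ of the set of pairs lying on a common general leaf. As in \cite{KST}, we can choose $W$ so that the diagonal of $X^\circ$ lifts to $W$ with normal bundle $\mathcal L$. Let $\sigma$ be the closure of this lift, and let $L_1,L_2$ be the two pullbacks of $L$. For the form $\langle x,y\rangle=x\cdot y\cdot L_2\cdot\mathrm{pr}_1^*\Theta/(L^2\Theta)$, the projection formula gives
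\[
 \langle L_1,L_1\rangle=2,\qquad\langle L_1,\sigma\rangle=1,\qquad\langle\sigma,\sigma\rangle=\deg\mathcal L .
\]
So $\deg\mathcal L\leq\frac12$ by the Hodge index theorem.

If $\beta_1>\beta_2$, then $\E_1$ injects into $\mathcal T_X$. Otherwise $\beta_1\leq\frac12$. This proves the first inequality.

\smallskip\noindent\emph{Step 3: rank two.}
If $\beta_2=\beta_3$, then $\beta_1+\beta_2\leq(1+\beta_1)/2\leq1-\gamma_1/2\leq1-\gamma_2$. So assume that there is an HN term $\mathcal F$ of rank two. Its slopes are positive, and it is involutive. If its image in $\mathcal T_X$ has rank one, then the kernel has non-positive degree, and Step 2 applies.

Otherwise let $\mathcal L$ be the saturation of the image, and let $D$ be the divisor of $\det\mathcal F\to\det\mathcal L$. Then $\deg\mathcal L-\deg D=\beta_1+\beta_2$. Over $X^\circ$ the sheaf $\mathcal F$ lifts $\mathcal L$ to $\E$, so $L$ has a connection on $F\setminus\Delta_F$. Hence
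\begin{equation}\label{eq.flat}
 L\cdot C=0\quad\text{for every complete curve }C\subset F\setminus\Delta_F .
\end{equation}

Suppose $\beta_1+\beta_2>1-\gamma_2$. By \eqref{eq.leaf}, $K_F+\Delta_F+sL_F$ is not pseudoeffective for some rational $s>1-\gamma_2>1/(1+\epsilon)$. Run the MMP for this divisor. Nefness is preserved by pushforward on surfaces, so every step is $(K+\Delta)$-negative. We end with a Mori fibre space $F'$. Denote the pushforwards by $\Delta',B',L'$. The pair $(F',\Delta')$ is dlt. Since $-(K_F+B_F)$ is nef, the negativity lemma shows that all log discrepancies of $(F',B')$ are at least $\epsilon$.

Suppose that $F'$ fibres over a curve, with general fibre $C$. Then $\Delta'\cdot C\leq1$. If $\Delta'\cdot C=0$, then $L'\cdot C=2$, contrary to \eqref{eq.flat}. If $\Delta'\cdot C=1$, then $L'\cdot C\geq1+\epsilon$, contrary to $sL'\cdot C<1$.

So $F'$ has Picard number one. We have $\Delta'\neq0$, since otherwise $L'=-K_{F'}$ is ample and a general curve contradicts \eqref{eq.flat}. Let $\Gamma$ be a component of $\Delta'$, and put $\kappa=-(K_{F'}+\Delta')\cdot\Gamma>0$. Then
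\begin{equation}\label{eq.s}
 s<\frac{\kappa}{L'\cdot\Gamma}=\frac\kappa{\kappa+(\Delta'-B')\cdot\Gamma},
\end{equation}
so $\kappa>\Delta'\cdot\Gamma$. Another component would meet $\Gamma$ at a smooth point and give $\kappa\leq1\leq\Delta'\cdot\Gamma$. Hence $\Delta'=\Gamma\cong\mathbb P^1$ and $B'=(1-a)\Gamma$ with $a\geq\epsilon$.

At the singular points of $F'$ on $\Gamma$, the pair is $(\C^2,\{y=0\})/\frac1{r_i}(1,q_i)$ in coordinates $(x,y)$. We have
\[
 \kappa=2-\sum(1-1/r_i),\qquad\Gamma^2\equiv\sum q_i/r_i\pmod{\mathbb Z}.
\]
With three such points, $(r_i)$ is $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In each case $\Gamma^2\in\kappa\mathbb Z$, contrary to $0<\Gamma^2<\kappa$. So there are at most two. Allowing $r_i=1$, we have $\kappa=1/r_1+1/r_2$ and $\Gamma^2=h/(r_1r_2)$, with $h\equiv q_1r_2\pmod{r_1}$ and $h\equiv q_2r_1\pmod{r_2}$. Rescale $(r_1,r_2,ah)$ to $(x_1,x_2,x_3)$ with sum $1$. Then \eqref{eq.s} says $s<1-x_3$.

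Let $i,j$ be integers with $j\geq1$ and $jr_2\geq ir_1$. The vector $\frac1{r_1}(jr_2-ir_1,jh)$ defines an integral toric valuation at the first point. Its log discrepancy for $(F',B')$ is $l_1=(j(x_2+x_3)-ix_1)/x_1$, so $l_1\geq\epsilon$. Symmetrically, $l_2=(i(x_1+x_3)-jx_2)/x_2\geq\epsilon$ if $i\geq1$ and $ir_1\geq jr_2$.

Taking $(i,j)=(0,1)$ and $(1,0)$ gives $x_1,x_2\leq b:=1/(1+\epsilon)$. Moreover $\max\{|l_1|,|l_2|\}\geq\epsilon$ on $\mathbb Z^2\setminus\{0\}$. The determinant of $l_1,l_2$ has absolute value $x_3/(x_1x_2)$, so Minkowski's theorem gives
\[
 x_3\geq\epsilon^2x_1x_2\geq\epsilon^2b(1-b-x_3)=\epsilon_1(\gamma_1-x_3).
\]
Thus $x_3\geq\gamma_2$, contrary to $1-\gamma_2<s<1-x_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.C}]
By Proposition \ref{prop.two}, $\beta$ is majorized by $(\beta_1^*,\beta_2^*,\gamma_2)$. Hence $\|\beta\|^2\leq1-2e_2(\epsilon)$, and Lemma \ref{lem.langer} applies.
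\end{proof}

\subsection{The higher slopes}
Now let $L$ be nef and big, hence semiample. Take $\alpha=L^{n-1}/L^n$ and $m_0=1$.

\begin{prop}\label{prop.wf}
Assume \eqref{eq.strict} with $k\leq n$. Then $(I_k)$ holds. If it is an equality, then some $f\in R_{k-1}\cap R_P$ satisfies $\deg f=N(f)\beta_k>0$.
\end{prop}

\begin{proof}
We have $k\beta_k<1$, by Proposition \ref{prop.two} when $k=1$. Fix a rational $\mu_0$ with $k<\mu_0<1/\beta_k$, and take $\theta=0$. Let $\Sigma$ be a basis of $R_{aL}$, with $a$ large and divisible. If $\E_k$ contains no non-zero Euler field, then Lemma \ref{lem.discrepancy} gives $(H_0)$, and Proposition \ref{prop.descent} gives both assertions.

So assume that the image of $\E_k$ in $\mathcal T_X$ has rank $d<k$. The classes occurring in $R_k$ span a subgroup of corank $k-d$ in $\Lambda$. Counting transcendence degrees, we see that the field of first integrals $\K_k\cap\C(X)$ defines a map $\pi\colon X\dashrightarrow T$ with irreducible general fibres of dimension $d$. Let $X'$ be the anticanonical model. By flattening, we may take $T$ smooth and projective with the graph $U\subset X'\times T$ flat over $T$. Let $p\colon U\to T$ be the projection, and let $V$ be the degree of $L^d$ on a fibre.

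On the irreducible variety $U\times_TU$, consider the numbers $h_i=L_1^{n-i}L_2^{d+i}$. We have $h_0=h_{n-d}=VL^n$ and $n-d\geq1$. The sequence is log-concave by the Khovanskii--Teissier inequalities, so $h_1\geq VL^n$. By Grothendieck--Riemann--Roch, the slope of $\pi^*p_*\mathcal O_U(aL)$ is
\[
 \frac{a\,p^*p_*(L^{d+1})\cdot L^{n-1}}{(d+1)VL^n}+o(a)=\frac{a\,h_1}{(d+1)VL^n}+o(a)\geq\frac ak+o(a).
\]
Here and below we ignore subsets of codimension two in $X$. For large $a$, the maximal destabilizing subsheaf $\mathcal U$ of $\pi^*p_*\mathcal O_U(aL)$ therefore has slope greater than $a/\mu_0$.

Since $\E_k$ has positive slopes, $\mathcal U$ is preserved by the natural connection along $\E_k$. So it has a generic basis pulled back from $T$. Let $\mathbf w$ be the dual basis. Consider the ring
\[
 A_0=\bigoplus_{s\geq0,\ P\in\Lambda}\Hom(\Sym^s\mathcal U,\mathcal O_X(P))\chi^P\ \subset\ \K_0[\mathbf w],
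\]
and give the summand $(s,P)$ the degree $\deg P-sa/\mu_0$. As $\Sym^s\mathcal U$ is semistable, non-zero summands have non-negative degree, and positive degree if $s>0$. Through the connection, the local fields $\partial_j$ act regularly on these sheaves, and they kill $\mathbf w$. So the rings $A_j=A_0\cap\K_j(\mathbf w)$ form a tower, with the same $\beta_j$ and $z_j$.

The evaluation map $\mathcal U\to\mathcal O_X(aL)$ is a non-zero element $g\in A_0$ of degree $a-a/\mu_0$. Add it to $\Sigma$. Let $\mu\geq\mu_0$ and $\nu\leq\mu\deg$ on $\Sigma$, and use Lemma \ref{lem.discrepancy}. If $v\neq0$, then $\mu\geq\phi(L)\geq\rho(\nu)+\epsilon$. If $v=0$, then
\[
 a\rho(\nu)\leq a\phi(L)=\nu(g)\leq a\mu-a\mu/\mu_0,
\]
so $\mu\geq\rho(\nu)+1$. Thus $(H_0)$ holds, and Proposition \ref{prop.descent} gives $(I_k)$.

In the case of equality, it gives $f\in A_{k-1}$ with $\deg f=N(f)\beta_k>0$. We may take $f$ in a single summand $(s,P)$. Its leading coefficient has degree $0$ and the same $s$, so $s=0$.
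\end{proof}

\subsection{Proof of Theorem \ref{thm.B}}\label{sub.proofB}
Let $\epsilon=1$, and use Lemma \ref{lem.Phi} with $r=n$. Assume $\|\beta\|^2\geq\Phi_0=1-2e_n(1)$. We will show that
\begin{equation}\label{eq.sylvester}
 \beta=(1/s_1,\dots,1/s_n,1/t_n,0,\dots).
\end{equation}
Then $\|\beta\|^2=\Phi_0$, and the inequality of the theorem follows from Lemma \ref{lem.langer}.

Proposition \ref{prop.two} gives $\beta_1\leq\frac12$ and $\beta_1+\beta_2\leq\frac56$. By Lemma \ref{lem.e}, $\Phi_0=\frac14+\frac19+\frac1{36}(1-2e_{n-2}(\frac16))\geq\frac{41}{108}$. If $\beta_1\leq\frac{11}{24}$, then $\beta$ is majorized by $\frac1{24}(11,9,4)$, so $\|\beta\|^2\leq\frac{218}{576}<\frac{41}{108}$. Hence $\beta_1=\frac12-x$ with $0\leq x<\frac1{24}$, and $\beta_1>\beta_2$.

Now $\delta_1=\beta_1$ and $m_1=\frac12+x+(1-\sqrt{1-2x})^2$. The last square is at most $1.05x^2$, so $m_1^2\leq(\frac12+x)^2+1.2x^2$. Put $\vartheta=2e_{n-1}(\frac12)\geq\frac49$. Then $e_{n-1}(\delta_1)\geq\vartheta\beta_1$, and
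\[
 \Phi_1-\Phi_0\leq3.2x^2-2\vartheta x\bigl(\tfrac14-\tfrac x2-x^2\bigr)\leq3.2x^2-0.2x .
\]
So $\Phi_1\leq\Phi_0$, with equality only if $x=0$.

For $j=2,\dots,n$ in turn, Lemma \ref{lem.Phi}(2) forces $b_j>\frac12$. Then Proposition \ref{prop.wf} gives $(I_j)$, and Lemma \ref{lem.Phi}(1) gives $\Phi_j\leq\Phi_{j-1}$. We conclude that $\|\beta\|^2\leq\Phi_n\leq\dots\leq\Phi_0$. So equality holds throughout, and in each of $(I_1),\dots,(I_n)$. This proves \eqref{eq.sylvester}.

\smallskip
It remains to treat equality. The space $\mathbb P(1,t_n/s_n,\dots,t_n/s_1)$ is Gorenstein, hence canonical, and it attains equality by \eqref{eq.wps}. Conversely, let a canonical Fano variety $X'$ attain equality, and let $X$ be a small $\mathbb Q$-factorialization. Then \eqref{eq.sylvester} holds, and every prime divisor on $X$ has positive degree.

For $j\leq n$, Proposition \ref{prop.wf} gives $f\in R_{j-1}$ such that $\partial_j^Nf$ has degree $0$, where $N=N(f)>0$. So $\partial_j^Nf$ is a unit of $R$, and we may take $z_j=\partial_j^{N-1}f/\partial_j^Nf\in R_{j-1}$. By the slice theorem \cite{Fr}, $R=R_n[z_1,\dots,z_n]$.

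By Lemma \ref{lem.langer} and the Hodge index theorem, $G_j-\beta_jL$ is numerically trivial on a general complete intersection surface $S\subset X'$ of members of $|aL|$. Since $H^1(S,\mathcal O_S)=0$, it is torsion there. Restriction of divisor classes to $S$ is injective \cite[Theorem 1]{RS}, so $G_j\sim_{\mathbb Q}\beta_jL$.

Let $\xi$ be an Euler field in $\E_n$. All units of $R$ lie in $R_n$, so $\xi$ vanishes on principal divisors. Hence $\xi(G_j)=\beta_j\xi(L)$. As $\beta_1+\dots+\beta_n<1$, \eqref{eq.euler} gives $\xi=0$. So $\E_n\to\mathcal T_X$ is generically an isomorphism, and $\K_n\cap\C(X)=\C$. The torus which rescales the $z_j$ acts on $X'=\operatorname{Proj}\bigoplus_aR_{aL}$ without non-constant invariant rational functions. Thus $X'$ is toric.

By the toric Euler sequence, the non-zero $\beta_j$ are the degrees of the toric prime divisors. So the fan has $n+1$ rays, and their primitive generators satisfy $\sum\beta_jv_j=0$. We need to show that $v_1,\dots,v_n$ generate the lattice. In the coordinates $v=\sum_{j\leq n}x_jv_j$, the $n$ linear forms $x_i/\beta_i-\sum x_j$ have determinant $\beta_{n+1}/(\beta_1\cdots\beta_n)=1$. If the lattice were larger, Minkowski's theorem would give a lattice point $v\neq0$ at which all these forms have absolute value less than $1$. After a change of sign, $\lambda:=\max x_i/\beta_i>0$. Then
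\[
 -v=\sum_{j\leq n}(\lambda\beta_j-x_j)v_j+\lambda\beta_{n+1}v_{n+1}
\]
has non-negative coefficients with sum $\lambda-\sum x_j<1$. This is impossible for canonical singularities. Therefore $X'\cong\mathbb P(1,t_n/s_n,\dots,t_n/s_1)$. \qed

\end{document}
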